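\documentclass{amsart}

\usepackage{bm}
\usepackage{amssymb,amsthm}
\usepackage{thmtools}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\declaretheorem[style=plain, name=Theorem, numberwithin=section]{theorem}
\declaretheorem[style=plain, name=Lemma, sibling=theorem]{lemma}
\declaretheorem[style=plain, name=Proposition, sibling=theorem]{proposition}
\declaretheorem[style=plain, name=Corollary, sibling=theorem]{corollary}
\declaretheorem[style=definition, name=Definition, sibling=theorem]{definition}
\declaretheorem[style=remark, name=Remark, sibling=theorem]{remark}
\declaretheorem[style=remark, name=Notation, sibling=theorem]{notation}

\newcommand{\cantor}{2^{\omega}}
\newcommand{\ideal}[1]{\mathcal{#1}}
\newcommand{\I}{\ideal{I}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\DNC}{\ensuremath{\mathsf{DNC}}}
\newcommand{\HI}{\ensuremath{\mathsf{HI}}}
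\newcommand{\upto}{{\upharpoonright}}
\newcommand{\concat}[2]{#1^{\smallfrown}#2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\guess}{\mathbb{A}}
\newcommand{\cohen}{\mathbb{C}}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\dom}{dom}

\title{Closure properties and classes of escaping functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We study the countable Turing ideals over which some escaping function computes no Cohen real. We show that they are not characterised by any closure property, nor by any Boolean combination of closure properties. If the escaping function may consult a random real, then the corresponding ideals are characterised by a closure property: they are the ideals closed under diagonally noncomputable functions.
\end{abstract}

\maketitle

\section{Introduction}

A function that is not dominated by any computable function can be used as a clock. It tells us how long to wait for a c.e.\ set of strings to offer an extension, and it is right often enough to let us build a weakly 1-generic real \cite{Kurtz}. Over a model of set theory no such construction is possible, since Miller forcing adds an unbounded function and no Cohen real \cite{Miller}. The countable Turing ideals lie between these two settings, and we would like to know where among them the construction breaks down.

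For a Turing ideal~$\I$ and a real~$x$, let $\I[x]$ be the collection of reals computable from $x\oplus Y$ for some $Y\in\I$. A function is \emph{$\I$-escaping} if no function in~$\I$ dominates it. A real is \emph{$\I$-Cohen} if it lies in every dense open set with a name in~$\I$.

\begin{definition} \label{def:separating}
	A countable Turing ideal~$\I$ is \emph{separating} if there is an $\I$-escaping function~$f$ such that $\I[f]$ contains no $\I$-Cohen real.
\end{definition}

Greenberg and Osso begin their work on the relativised Cicho\'n diagram \cite{GO} by asking which closure properties of~$\I$ are sufficient, and possibly necessary, for~$\I$ to be separating. Bienvenu, Greenberg, Patey and Turetsky devote a paper to this problem, and ask for a characterisation \cite[Question~8.1]{BGPT}. A model for the desired answer is a theorem of Downey, Greenberg and Miller \cite{DGM}: some listing of the sets in~$\I$ fails to compute an $\I$-dominating function, even with help from~$\I$, exactly when~$\I$ satisfies weak K\"onig's lemma.

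The known bounds involve two principles. An ideal satisfies \DNC\ if for each of its members~$X$ it contains a function that is diagonally noncomputable relative to~$X$. It satisfies \HI\ if for each of its members~$X$ it contains a function that no $X$-computable function dominates. Every ideal satisfying \DNC\ is separating \cite[Theorem~4.1]{BGPT}, and an ideal that fails both principles is not (see \cite[Section~1]{GO}). Some ideals satisfying \HI\ are not separating \cite[Proposition~7.1]{BGPT}. Indeed, Cintioli \cite{Cintioli} showed that no ideal generated by c.e.\ sets is separating.

\begin{definition} \label{def:closure}
	A \emph{closure property} is a condition on ideals of the form
	\[
		(\forall Y\in\I)(\exists Z\in\I)\,\,\vphi(Y,Z),
	\]
	where~$\vphi$ is an arbitrary relation on reals.
\end{definition}

The examples include \DNC, \HI, and every other $\Pi^1_2$ principle, read in $\omega$-models. They also include closure under hyperarithmetic reducibility. No definability is required of~$\vphi$. Our main theorem says that no such property answers the question, and that allowing a parameter from the ideal does not help.

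\begin{theorem} \label{thm:main}
	\leavevmode
	\begin{enumerate}
		\item There is an increasing sequence of separating ideals whose union is not separating. Hence no closure property is both necessary and sufficient for being separating.
		\item There is no relation~$\vphi$ such that a countable Turing ideal~$\I$ is separating if and only if
		\[
			(\exists X\in\I)(\forall Y\in\I)(\exists Z\in\I)\,\,\vphi(X,Y,Z).
		\]
		Hence no Boolean combination of closure properties characterises the separating ideals.
	\end{enumerate}
\end{theorem}

The authors of \cite{BGPT} also ask which principles have only separating models. The union in~(1) contains, for each of its members~$Y$, a Cohen real over a model of set theory containing~$Y$. So no amount of Cohen genericity gives such a principle.

Our second theorem shows that the failure of \DNC\ to characterise separation is entirely a matter of derandomisation. Call a function \emph{$\I$-infinitely often equal} if it agrees infinitely often with each function in~$\I$.

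\begin{theorem} \label{thm:random}
	The following are equivalent for a countable Turing ideal~$\I$:
	\begin{enumerate}
		\item $\I$ satisfies \DNC.
		\item There is an $\I$-escaping~$f$ such that $\I[f]$ contains no $\I$-infinitely often equal function.
		\item There is an $\I$-escaping~$f$ such that for almost every $R\in\cantor$, $\I[f\oplus R]$ contains no $\I$-Cohen real.
	\end{enumerate}
	If these fail, then for every $\I$-escaping~$f$ and almost every~$R$, $\I[f\oplus R]$ contains an $\I$-Cohen real.
\end{theorem}

We do not obtain a characterisation of the separating ideals themselves. \Cref{thm:main} settles the question for closure properties, but leaves room for a condition of the form $\forall\exists\forall$. A candidate is described in \cref{rmk:open}. In that generality, Question~8.1 of \cite{BGPT} remains open.

\medskip

In \cref{sec:random} we prove \cref{thm:random}. In \cref{sec:guards} we give a sufficient condition for separation which speaks only of rates of growth. It holds when the ideal lacks a certain object, which we call a guard, and this is why it need not pass to unions. In \cref{sec:iteration} we describe an iteration that can be steered towards either outcome, and use it to prove \cref{thm:main}.

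\section{Random advice} \label{sec:random}

\begin{notation}
	All ideals are countable Turing ideals, and we identify countable objects with their codes. A \emph{bound} is a strictly increasing function~$h$ with $h(x)>x$ for all~$x$. Every function in an ideal is majorised by a bound in that ideal. An interval $[x,y)$ is \emph{$h$-long} if $y\ge h(x)$.

	We write~$\lambda$ for Lebesgue measure on~$\cantor$, and $J^Z$ for the partial function $e\mapsto\Phi_e^Z(e)$. A function~$d$ is \emph{DNC relative to~$Z$} if $d(e)\ne J^Z(e)$ for all $e\in\dom J^Z$.
\end{notation}

\subsection{Patterns and traces}

\begin{definition}
	A \emph{pattern} is a function $g\colon\omega\to2^{<\omega}$. Let~$c$ be a binary function whose domain is~$\omega$ or an interval. We say that~$c$ \emph{matches $g$ at~$x$} if $c(x+i)=g(x)(i)$ for all $i<|g(x)|$. It \emph{matches~$g$} if it does so at some~$x$.
\end{definition}

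The next two lemmas are standard; for the second see \cite{KMS}.

\begin{lemma} \label{lem:patterns}
	An $\I$-Cohen real matches every pattern in~$\I$ at infinitely many positions. Conversely, a real that matches every pattern in~$\I$ is $\I$-Cohen.
\end{lemma}

\begin{proof}
	For $g\in\I$ and $k<\omega$, the reals that match~$g$ at some $x\ge k$ form a dense open set with a name in~$\I$. Conversely, let~$\mathcal U$ be dense and open, with a name in~$\I$. By treating the strings~$\sigma$ of length~$x$ one after another, we find $g(x)$ such that $[\concat{\sigma}{g(x)}]\subseteq\mathcal U$ for all of them. Then $g\in\I$, and every real matching~$g$ is in~$\mathcal U$.
\end{proof}

\begin{lemma} \label{lem:avoid}
	Let~$d$ be DNC relative to~$Z$. Let $(W_x)$ be uniformly $Z$-c.e.\ sets whose sizes are bounded by a computable function. Then~$d$ computes a function~$v$ with $v(x)\notin W_x$ for all~$x$. In particular, $d$ computes a DNC function relative to any $Z_0\leT Z$.
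\end{lemma}

\begin{proof}
	Say $|W_x|\le b(x)$, and regard numbers as codes of finite sequences. Compute $e(x,i)$ such that $J^Z(e(x,i))$ is the $i$th entry of the $i$th number enumerated into~$W_x$, if there is one. Let $v(x)$ code the sequence $(d(e(x,i)))_{i<b(x)}$.
\end{proof}

\subsection{Infinitely often equal functions}

The first step is the familiar use of a missing DNC function to make correct guesses, as in \cite{KMS,SY}.

\begin{proposition} \label{prop:ioe}
	If~$\I$ fails \DNC\ and~$f$ is $\I$-escaping, then $\I[f]$ contains an $\I$-infinitely often equal function.
\end{proposition}

\begin{proof}
	Fix $X\in\I$ such that no function in~$\I$ is DNC relative to~$X$. We may assume that~$f$ is increasing. Let $\alpha(e)=J^X(e)$ if this converges within $f(e)$ steps, and let $\alpha(e)=0$ otherwise.

	Let $F\in\I$. No finite variant of~$F$ is DNC relative to~$X$, so $F(e)=J^X(e)$ for infinitely many~$e$. Let $t(n)$ be the least~$s$ such that for some $e\in[n,s]$, $J^X(e)$ converges to $F(e)$ within~$s$ steps. Then $t\in\I$, so $f(n)\ge t(n)$ for infinitely many~$n$. For each such~$n$ there is some $e\ge n$ with $\alpha(e)=F(e)$.
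\end{proof}

An infinitely often equal function proposes, for each pattern, infinitely many correct ways of matching it. The difficulty is that proposals overlap, and we cannot tell which are correct. We make each proposal offer many alternatives, and choose among them at random. This is in the spirit of the probabilistic constructions of generic reals in \cite{Kurtz,RS}.

\begin{proposition} \label{prop:coin}
	If~$\alpha$ is $\I$-infinitely often equal, then for almost every~$R$, $\alpha\oplus R$ computes an $\I$-Cohen real.
\end{proposition}

\begin{proof}
	An \emph{$e$-list} consists of $2^e$ pairwise disjoint nonempty finite intervals in $[e,\infty)$, with a binary string written on each. Code the $e$-lists bijectively by numbers, uniformly in~$e$, and read $\alpha(e)$ as an $e$-list.

	Use~$R$ to choose an interval~$D_e$ from the list $\alpha(e)$, uniformly at random and independently for different~$e$. Say that~$e$ is \emph{clear} if~$D_e$ is disjoint from $D_{e'}$ for all $e'<e$. For each clear~$e$, let~$c$ agree on~$D_e$ with the string written there, and let~$c$ be~$0$ everywhere else. The value $c(x)$ depends only on the choices for $e\le x$, so $c\leT\alpha\oplus R$.

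	If two intervals meet, then one contains the left endpoint of the other. So two families of pairwise disjoint intervals, of sizes~$a$ and~$b$, have at most $a+b$ intersecting pairs. Thus for $e'<e$, the probability that~$D_e$ meets $D_{e'}$ is at most $2^{-e}+2^{-e'}$.

	Fix~$k$. Once~$e$ is large, the intervals in the lists $\alpha(e')$ for $e'<k$ all lie below~$e$. The probability that~$e$ is not clear is then at most $e2^{-e}+2^{1-k}$. Hence this probability tends to~$0$ as $e\to\infty$.

	Now let $g\in\I$ be a pattern; we may assume that its values are nonempty. Let $F(e)$ be the $e$-list with intervals $[x_i,x_{i+1})$ for $i<2^e$, where $x_0=e$ and $x_{i+1}=x_i+|g(x_i)|$, and with $g(x_i)$ written on $[x_i,x_{i+1})$. Then $F\in\I$, so $\alpha(e)=F(e)$ for infinitely many~$e$. With probability~$1$, one of these~$e$ is clear, and then~$c$ matches~$g$. As~$\I$ is countable, we are done by \cref{lem:patterns}.
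\end{proof}

\begin{remark}
	Zapletal \cite{Zapletal} showed that a forcing extension $V[\alpha]$ may contain an infinitely often equal function~$\alpha$ over~$V$ and no Cohen real. The proof above shows that adding a random real to any such model adds a Cohen real over~$V$.
\end{remark}

\subsection{Preserving diagonal noncomputability}

\begin{definition}
	A real~$f$ \emph{preserves \DNC\ over~$\I$} if for every $Y\in\I$, some function in~$\I$ is DNC relative to $f\oplus Y$.
\end{definition}

\begin{lemma} \label{lem:no_cohen}
	If~$f$ preserves \DNC\ over~$\I$, then for almost every~$R$, $\I[f\oplus R]$ contains no $\I$-Cohen real.
\end{lemma}

\begin{proof}
	Fix $Y\in\I$ and a functional~$\Phi$. Let $E_{x,v}$ be the set of~$R$ such that $\Phi(f\oplus Y\oplus R)$ converges on $[x,x+v]$ with values $0^v1$. These sets are uniformly effectively open relative to $f\oplus Y$, and for fixed~$x$ they are pairwise disjoint. So the sets
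	\[
		W_x=\left\{v \,:\, \lambda(E_{x,v})>2^{-x}\right\}
	\]
	are uniformly $(f\oplus Y)$-c.e., and $|W_x|\le2^x$. By \cref{lem:avoid}, some $v\in\I$ has $v(x)\notin W_x$ for all~$x$. By the Borel--Cantelli lemma, for almost every~$R$, $\Phi(f\oplus Y\oplus R)$ matches the pattern $x\mapsto0^{v(x)}1$ at only finitely many positions. There are only countably many pairs $(Y,\Phi)$.
\end{proof}

We now show that every model of \DNC\ has an escaping function that preserves \DNC. This strengthens \cite[Theorem~4.1]{BGPT}. For weak ideals a random real provides such a function; the use of independent sets below follows \cite{KHMS}. For jump ideals we use Miller's fusion.

\begin{lemma} \label{lem:weak}
	Suppose that~$\I$ satisfies \DNC, but for some $X\in\I$, no function in~$\I$ is DNC relative to~$X'$. Then some $\I$-escaping function preserves \DNC\ over~$\I$.
\end{lemma}

\begin{proof}
	First, almost every~$R$ preserves \DNC\ over~$\I$. Given $Y\in\I$, use \cref{lem:avoid} to find $d\in\I$ such that for each~$e$, the set of~$R$ with $J^{R\oplus Y}(e)=d(e)$ has measure at most $2^{-e}$. For almost every~$R$, a finite variant of~$d$ is DNC relative to $R\oplus Y$.

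	Fix a computable array of mutually independent clopen sets $A_{e,v}$ with $\lambda(A_{e,v})=2^{-e-2}$. Let
	\[
		P=\cantor\setminus\bigcup\left\{A_{e,v} \,:\, J^{X'}(e)=v\right\}.
	\]
	Then $\lambda(P)\ge1/2$, and~$P$ is $\Pi^0_2(X)$. Write $P=\bigcap_kU_k$, where the~$U_k$ are uniformly effectively open relative to~$X$, with increasing clopen approximations $U_{k,s}$. For $R\in P$, let $f_R(k)$ be the least~$s$ with $R\in U_{k,s}$. Then $f_R\leT R\oplus X$. For $h\in\I$, the set
	\[
		Q_h=\left\{R\in P \,:\, (\forall k)\,\,f_R(k)\le h(k)\right\}=\bigcap_kU_{k,h(k)}
	\]
	is a $\Pi^0_1(X\oplus h)$ class.

	We claim that~$Q_h$ is null. Let $W_e=\{v : Q_h\cap A_{e,v}=\emptyset\}$. By compactness, these sets are uniformly $(X\oplus h)$-c.e. Also $J^{X'}(e)\in W_e$ whenever it is defined. If $|W_e|\ge n$ then by independence $\lambda(Q_h)\le(1-2^{-e-2})^n$. So if $\lambda(Q_h)>0$, then $|W_e|$ is bounded by a constant multiple of~$2^e$. \Cref{lem:avoid} then gives a function in~$\I$ that is DNC relative to~$X'$, contrary to assumption.

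	Since~$\I$ is countable and closed under finite changes, $f_R$ is $\I$-escaping for almost every $R\in P$. Choose such an~$R$ that preserves \DNC\ over~$\I$. Then so does~$f_R$.
\end{proof}

\begin{lemma} \label{lem:jump}
	If~$\I$ is closed under the Turing jump, then some $\I$-escaping function preserves \DNC\ over~$\I$.
\end{lemma}

\begin{proof}
	A node of a tree $T\subseteq\omega^{<\omega}$ is \emph{splitting} if it has infinitely many children. A nonempty tree is a \emph{Miller tree} if every node has a splitting extension. Let $T\in\I$ be a Miller tree and let $Y\in\I$. We find a Miller tree $S\subseteq T$ in~$\I$, and some $d\in\I$ that is DNC relative to $f\oplus Y$ for all $f\in[S]$.

	Say that $\rho\in T$ \emph{decides~$e$} if $J^{\rho\oplus Y}(e)$ converges, or if no extension of~$\rho$ in~$T$ makes it converge. At the start of stage~$e$ we have splitting nodes $\sigma_0,\dots,\sigma_e$ of~$T$. Each~$\sigma_i$ has a \emph{reservoir}, an infinite set of nodes of~$T$ extending distinct children of~$\sigma_i$. When~$\sigma_i$ is first chosen, its reservoir is the set of its children. We start with any splitting node~$\sigma_0$.

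	At stage~$e$, extend every node in every reservoir so that it decides~$e$. For each reservoir, at most one number is the value of $J^{\rho\oplus Y}(e)$ for almost all of its nodes~$\rho$. Let $d(e)$ be the least number different from all of these. Delete from the reservoirs all nodes that give the value $d(e)$; the reservoirs remain infinite. Then remove one node from one reservoir, and extend it to a splitting node $\sigma_{e+1}$. We arrange that each reservoir is used infinitely often.

	Let~$S$ be the downward closure of $\{\sigma_j : j<\omega\}$. It is a Miller tree, and each $f\in[S]$ extends infinitely many~$\sigma_j$. Given such an~$f$ and a number~$e$, let $j>e$ be least with $\sigma_j\prec f$. By minimality, $\sigma_j$ was drawn from the reservoir of some~$\sigma_i$ with $i\le e$, after the deletions of stage~$e$. So $J^{f\oplus Y}(e)\ne d(e)$. Each reservoir is computable from $(T\oplus Y)'$, and the construction can be carried out by $(T\oplus Y)'''$. Hence $S,d\in\I$.

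	Now build a decreasing sequence of Miller trees in~$\I$, applying this step for each $Y\in\I$. In between, for each $h\in\I$ and each~$k$, pass to the subtree through a child $\concat{\sigma}{s}$ of a splitting node~$\sigma$ with $|\sigma|\ge k$ and $s>h(|\sigma|)$. The common path is as required.
\end{proof}

\begin{proof}[Proof of \cref{thm:random}]
	\Cref{prop:coin} shows that (3) implies (2), and \cref{prop:ioe} shows that (2) implies (1). Together they give the last assertion.

	Assume (1). By \cref{lem:no_cohen}, we need an $\I$-escaping function that preserves \DNC\ over~$\I$. By \cref{lem:weak,lem:jump}, we may assume that~$\I$ contains a DNC function relative to~$Y'$ for each $Y\in\I$, and that $X'\notin\I$ for some $X\in\I$. Let~$f$ be the settling-time function of an $X$-computable enumeration of~$X'$. Any function dominating~$f$, joined with~$X$, computes~$X'$. So~$f$ is $\I$-escaping. It preserves \DNC\ because $f\oplus Y\leT(X\oplus Y)'$.
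\end{proof}

\section{Guards} \label{sec:guards}

To build an escaping function we must insert long gaps into it, while controlling what a functional outputs. It is easy to control the output on a long interval inside a gap. But the functional may do something else before or after that interval, and we need these remaining stretches to be short. In this section we isolate the only obstruction to making them short.

\subsection{Frames}

\begin{definition} \label{def:guard}
	A \emph{frame} is a quadruple of numbers $(x,p,q,r)$ with $x\le p\le q\le r$. Its \emph{start} is~$x$, its \emph{core} is $[p,q)$, and its \emph{margins} are $[x,p)$ and $[q,r)$. Let $C\in\I$ be a set of frames.
	\begin{itemize}
		\item $C$ is \emph{rich} if for every~$x$ and every bound $m\in\I$, some frame in~$C$ has start~$x$ and an $m$-long core.
		\item A rich set~$C$ is a \emph{guard} for~$\I$ if for every bound $h\in\I$ there is a bound $m\in\I$ such that, except for finitely many starts, every frame in~$C$ with an $m$-long core has an $h$-long margin.
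	\end{itemize}
\end{definition}

For example, the ideal of computable sets has a guard. Take the frames $(x,p,q,q)$ such that for each $e\le x$, if $\Phi_e(x)$ halts within~$q$ steps then it halts within~$p$ steps. Given~$h$, choose a total~$\Phi_e$ whose running time is at least~$h$, and let~$m$ majorise that running time.

\subsection{Forcing with wide sets}

For a bit~$i$, an \emph{$i$-run} of a binary string or real is a nonempty interval on which it is defined and has constant value~$i$.

\begin{definition}
	A nonempty set $T\in\I$ of binary strings, each ending with~$1$, is \emph{wide} if for every $\sigma\in T$ and every bound $m\in\I$, some extension of~$\sigma$ in~$T$ has an $m$-long $0$-run $[p,q)$ with $p\ge|\sigma|$.
\end{definition}

The set of all strings ending with~$1$ is wide. If~$T$ is wide and $\sigma\in T$, then the set $T\upto\sigma$ of extensions of~$\sigma$ in~$T$ is wide.

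By an \emph{$\I$-functional} we mean a monotone map $\Phi\in\I$ from binary strings to binary strings with $|\Phi(\sigma)|\le|\sigma|$. For $A\in\cantor$, every element of $\I[A]\cap\cantor$ has the form $\Phi(A)=\bigcup_n\Phi(A\upto n)$ for some such~$\Phi$.

\begin{lemma} \label{lem:wide}
	Suppose that~$\I$ has no guard. Let~$T$ be wide and let~$\Phi$ be an $\I$-functional. Then there are a wide set $S\subseteq T$, a bit~$i$, and a bound $H\in\I$ such that for all $\tau\in S$, $\Phi(\tau)$ has no $H$-long $i$-run.
\end{lemma}

\begin{proof}
	Suppose first that there are $\sigma\in T$ and a bit~$i$ such that for no $\tau\in T\upto\sigma$ does $\Phi(\tau)$ take the value~$i$ at a position $\ge|\sigma|$. Then we take $S=T\upto\sigma$ and $H(x)=x+|\sigma|+1$.

	So we may assume that each $\sigma\in T$ has an extension in~$T$ whose image takes both values at positions $\ge|\sigma|$. Let~$\sigma^+$ be the first such extension. Note that $|\sigma^+|\ge|\Phi(\sigma^+)|>|\sigma|$. Fix a bound $t\in\I$ with $|\sigma^+|\le t(|\sigma|)$ for all $\sigma\in T$.

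	\smallskip

	\emph{Step 1: choosing the bit.} Given a bit~$i$ and a bound~$h_0$, say that $\tau\in T\upto\sigma$ \emph{serves~$\sigma$ on} $[p,q)$ if:
	\begin{itemize}
		\item $|\sigma|\le p$, and~$\tau$ is~$0$ on $[p,q)$; and
		\item $\Phi(\tau)$ is defined on $[p,q)$, and has no $h_0$-long $i$-run inside $[p,q)$.
	\end{itemize}
	Then~$\tau$ also serves~$\sigma$ on every subinterval. We claim that there are $i$, $h_0\in\I$ and $\sigma_0\in T$ such that for every bound $m\in\I$, every $\sigma\in T\upto\sigma_0$ is served on some $m$-long interval.

	Suppose that for every $\sigma\in T$ and every bound $m\in\I$ there is some $\tau\in T\upto\sigma$ such that~$\tau$ and $\Phi(\tau)$ have a common $m$-long $0$-run beginning at or after~$|\sigma|$. Then we take $i=1$, with~$\sigma_0$ and~$h_0$ arbitrary.

	Otherwise, let the string~$\sigma_0$ and the bound~$h_0$ be a counterexample, and take $i=0$. Given $\sigma\in T\upto\sigma_0$ and~$m$, choose $\rho\in T\upto\sigma$ with an $m$-long $0$-run $[p,q)$ such that $p\ge|\sigma|$. Then~$\rho^+$ serves~$\sigma$ on $[p,q)$.

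	\smallskip

	\emph{Step 2: bounding the margins.} Let~$C$ be the set of frames $(x,p,q,r)$ such that every $\sigma\in T\upto\sigma_0$ of length at most~$x$ is served on $[p,q)$ by a string of length at most~$r$. Then $C\in\I$.

	To see that~$C$ is rich, we prove the following by induction on the size of a finite set $F\subseteq T\upto\sigma_0$: for all~$y$ and all bounds $m\in\I$, there is an $m$-long interval in $[y,\infty)$ on which every member of~$F$ is served. This is clear when~$F$ is empty.

	Suppose that it holds for~$F$, and fix~$m$. By searching, we obtain a bound $m'\in\I$ such that for every~$y'$ there is such an interval inside $[y',m'(y'))$. Given a further string~$\sigma$ and a number~$y$, extend~$\sigma$ to some $\sigma'\in T$ of length at least~$y$. Then~$\sigma'$, and hence~$\sigma$, is served on an $m'$-long interval in $[y,\infty)$. That interval contains an $m$-long one on which the members of~$F$ are served as well.

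	Since~$C$ is not a guard, there is a bound $h\in\I$ such that for every bound $m\in\I$, $C$ contains frames $(x,p,q,r)$ with~$x$ arbitrarily large and
	\begin{equation} \label{eq:short}
		q\ge m(p),\qquad p<h(x),\qquad r<h(q).
	\end{equation}

	\smallskip

	\emph{Step 3: the new condition.} Let $H\in\I$ be a bound which is everywhere greater than $|\sigma_0^+|$ and than $t\circ h\circ h_0\circ h\circ t\circ t$. Let~$S$ be the set of $\tau\in T\upto\sigma_0$ such that:
	\begin{enumerate}
		\item[(a)] $\Phi(\tau)$ has no $H$-long $i$-run; and
		\item[(b)] $\Phi(\tau)(z)=1-i$ for some~$z$ with $|\tau|\le t(z)$.
	\end{enumerate}
	Then $S\in\I$. Every string of the form~$\rho^+$ satisfies~(b), and so $\sigma_0^+\in S$.

	Next, if $\tau\in S$ then $\tau^+\in S$. To see this, let~$z$ witness~(b) for~$\tau$. An $i$-run $[a,b)$ of $\Phi(\tau^+)$ does not contain~$z$. So either it is a run of $\Phi(\tau)$, or $a>z$. In the second case, $b\le|\tau^+|\le t(t(a))<H(a)$.

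	It remains to show that~$S$ is wide. Let $\tau\in S$ and let $m\in\I$ be a bound. Choose a frame in~$C$ satisfying~\eqref{eq:short}, with $x\ge|\tau|$. Let~$\sigma$ be the last of the strings $\tau,\tau^+,\tau^{++},\dots$ whose length is at most~$x$. Then $\sigma\in S$ and $x<t(|\sigma|)$. Let~$\rho$ serve~$\sigma$ on $[p,q)$, with $|\rho|\le r$. Since~$\rho^+$ extends~$\tau$ and is~$0$ on $[p,q)$, it suffices to check that~$\rho^+$ satisfies~(a).

	Let~$z$ witness~(b) for~$\sigma$, and let $[a,b)$ be an $i$-run of $\Phi(\rho^+)$ which is not a run of $\Phi(\sigma)$. Then $a>z$, so $x<t(t(a))$. Letting $u=\max\{a,p\}$, we get $u\le h(t(t(a)))$. The interval $[u,\min\{b,q\})$ is either empty or an $i$-run of $\Phi(\rho)$ inside $[p,q)$. Hence $\min\{b,q\}\le h_0(u)$. If $b\le q$, this gives $b\le h_0(u)$. If $b>q$, it gives
	\[
		b\le|\rho^+|\le t(r)\le t(h(q))\le t(h(h_0(u))).
	\]
	In either case $b<H(a)$.
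\end{proof}

\begin{theorem} \label{thm:guard}
	Every ideal with no guard is separating.
\end{theorem}

\begin{proof}
	Let $(\Phi_k)$ list the $\I$-functionals, and let $(m_k)$ list the bounds in~$\I$, each infinitely often. Let~$T_0$ be any wide set. Given a wide set~$T_k$, apply \cref{lem:wide} to~$T_k$ and~$\Phi_k$, obtaining $S_k$, $i_k$ and~$H_k$. Choose $\tau_k\in S_k$ with an $m_k$-long $0$-run beginning at or after~$k$, and let $T_{k+1}=S_k\upto\tau_k$.

	The real $A=\bigcup_k\tau_k$ has infinitely many~$1$'s. Let $f(n)$ be the least $x\ge n$ with $A(x)=1$. Then~$f$ is $\I$-escaping and $\I[f]=\I[A]$. Since $\tau_j\in S_k$ for all $j\ge k$, $\Phi_k(A)$ has no $H_k$-long $i_k$-run. So it does not match the pattern whose value at~$x$ consists of $H_k(x)-x$ copies of~$i_k$. By \cref{lem:patterns}, it is not $\I$-Cohen.
\end{proof}

The proof shows that every set in $\I[f]$, or else its complement, has gaps bounded by a function in~$\I$. This is an analogue of the fact that Miller forcing adds no splitting real \cite{Miller}.

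\subsection{Cohen reals and guards}

From now on, a \emph{model} is a countable transitive model of a sufficiently large finite fragment of ZFC. We let~$\cohen$ be Cohen forcing, with finite partial functions from~$\omega$ to~$\omega$ as conditions.

\begin{definition} \label{def:free}
	A notion of forcing~$\QQ$ is \emph{free over} a real~$Z$ if:
	\begin{itemize}
		\item its conditions are pairs $(\gamma,\pi)$, where $\gamma\in\cohen$ and~$\pi$ is a finite object;
		\item the set of conditions and the ordering are $Z$-c.e., and stronger conditions have larger~$\gamma$; and
		\item if $(\gamma,\pi)\in\QQ$ and $\gamma'\in\cohen$ extends~$\gamma$, then $(\gamma',\pi)$ is a condition extending $(\gamma,\pi)$.
	\end{itemize}
	We assume that~$\QQ$ comes with a generic real~$W$, of which each condition computably specifies finitely many values. The \emph{Cohen part} of a generic filter is the union~$G$ of its first coordinates.
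\end{definition}

\begin{lemma} \label{lem:free}
	Let~$N$ be a model, let $Z\in N\cap\I$, and let $C\leT Z$ be a rich set of frames. Let~$\QQ$ be free over~$Z$, and let~$W$ and~$G$ be given by an $N$-generic filter for~$\QQ$. Then for every bound $m\leT Z\oplus W$, $C$ contains frames $(x,p,q,r)$ with~$x$ arbitrarily large and
	\[
		q\ge m(p),\qquad p=G(x),\qquad r=G(q).
	\]
\end{lemma}

\begin{proof}
	Write $m=\Psi(Z\oplus W)$, and fix a condition in the filter which forces that $\Psi(Z\oplus W)$ is total. Let $(\gamma,\pi)$ be any extension of it, and let $x\notin\dom\gamma$ be as large as we like.

	For each~$p$, we can search with oracle~$Z$ for an extension $(\gamma_p,\pi_p)$ of $(\gamma,\pi)$ which has $\gamma_p(x)=p$ and makes the computation of~$\Psi$ on input~$p$ converge. Let $m'\leT Z$ be a bound such that $m'(p)$ exceeds both the value of this computation and every element of $\dom\gamma_p$.

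	Since~$C$ is rich, it contains a frame $(x,p,q,r)$ with $q\ge m'(p)$. Then $q\notin\dom\gamma_p$, so we can extend~$\gamma_p$ by mapping~$q$ to~$r$. The resulting condition forces that this frame is as required. The lemma follows by genericity.
\end{proof}

In the situation of \cref{lem:free}, let
\begin{equation} \label{eq:h}
	h_G(x)=x+1+\sum_{y\le x}G(y).
\end{equation}
This is a $G$-computable bound, and the frames given by the lemma have no $h_G$-long margin.

\begin{corollary} \label{cor:cohen_ideal}
	Let~$N$ be a model and let $Y\in N$ be a real. Suppose that each~$G_j$ is Cohen generic over $N[G_0,\dots,G_{j-1}]$. Then the ideal generated by $Y,G_0,G_1,\dots$ is separating.
\end{corollary}

\begin{proof}
	A rich set~$C$ is computable from $Z=Y\oplus G_0\oplus\dots\oplus G_{k-1}$ for some~$k$. Each bound~$m$ in the ideal is computable from $Z\oplus G_k\oplus\dots\oplus G_l$ for some $l\ge k$. The tuple $(G_k,\dots,G_l)$ is generic over $N[G_0,\dots,G_{k-1}]$ for a finite power of~$\cohen$, which is free over~$Z$ with Cohen part~$G_k$. By \cref{lem:free}, $h_{G_k}$ witnesses that~$C$ is not a guard. Apply \cref{thm:guard}.
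\end{proof}

Ideals that satisfy \HI\ and fail \DNC\ are studied in \cite{BGPT}, and we make no claim of priority for the existence of separating ideals of this kind. What we need below is \cref{thm:guard}, together with \cref{lem:free} for notions of forcing other than~$\cohen$.

\section{Iterating guesses and moduli} \label{sec:iteration}

\subsection{Guesses}

We turn to the means of making an ideal non-separating. Approximations with moduli in the ideal are used for this purpose in \cite{Cintioli}, building on \cite{AGM}. There the objects approximated are the dense sets. We approximate a generic real instead, and add the moduli by forcing.

\begin{definition} \label{def:guess}
	A \emph{guess} is a function~$a$ which assigns to each pair $n<s$ a binary string $a(n,s)$ of length $s-n$, regarded as written on $[n,s)$. A function~$m$ is a \emph{modulus} for~$a$ and a pattern~$g$ if $a(n,s)$ matches~$g$ whenever $s>n$ and $s\ge m(n)$. A guess $a\in\I$ \emph{succeeds} in~$\I$ if for every pattern $g\in\I$ there is a modulus for~$a$ and~$g$ in~$\I$.
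\end{definition}

\begin{lemma} \label{lem:guess}
	If some guess succeeds in~$\I$, then~$\I$ is not separating.
\end{lemma}

\begin{proof}
	Let~$a$ succeed in~$\I$, and let~$f$ be $\I$-escaping. We may assume that~$f$ is a bound. Let $n_0=0$ and $n_{k+1}=f(n_k)$. Let $c\in\I[f]$ be the concatenation of the strings $a(n_k,n_{k+1})$.

	Let $g\in\I$ be a pattern, and let $m\in\I$ be a bound which is a modulus for~$a$ and~$g$. Suppose that $n_{k+1}<m(n_k)$ for all~$k$. Then for $n\in[n_k,n_{k+1})$ we have
	\[
		f(n)\le n_{k+2}<m(m(n_k))\le m(m(n)),
	\]
	which is impossible. So $n_{k+1}\ge m(n_k)$ for some~$k$, and~$c$ matches~$g$. By \cref{lem:patterns}, $c$ is $\I$-Cohen.
\end{proof}

\subsection{The notions of forcing}

We first describe the forcing that adds a single guess.

\begin{definition}
	A condition in~$\guess$ is a triple $(s,a,u)$, where:
	\begin{itemize}
		\item $a$ is the restriction of a guess to the pairs $n<t$ with $t\le s$; and
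		\item $u\colon\omega\to2^{<\omega}$ has only finitely many nonempty values.
	\end{itemize}
	We call~$a$ the \emph{table}, and $u(n)$ the \emph{promise} for column~$n$. A condition $(s',a',u')$ extends $(s,a,u)$ if $s'\ge s$, $a'\supseteq a$, $u'(n)\succeq u(n)$ for all~$n$, and every new entry $a'(n,t)$ is comparable with $u(n)$.
\end{definition}

Only the tables will contribute to the ideal. The promises stay hidden, and this will allow us to rewrite them.

Fix a model~$M$. An \emph{iteration} is a finite or infinite sequence of notions of forcing $\PP_k\in M$ and $M$-generic filters $K_k\subseteq\PP_k$, built as follows.

The forcing~$\PP_0$ is trivial. A condition in~$\PP_k$ will be a tuple $(b_j,\gamma_j,\mu_j)_{j<k}$, where $b_j\in\guess$, $\gamma_j\in\cohen$, and~$\mu_j$ is a finite partial function from~$\omega$ to~$\omega$. Conditions are ordered coordinatewise. For each $j<k$, taking unions along~$K_k$ of the tables of the~$b_j$, of the~$\gamma_j$ and of the~$\mu_j$ gives a guess~$a_j$ and functions~$G_j$ and~$m_j$. We let
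\[
	Y_k=\bigoplus_{j<k}(a_j\oplus G_j\oplus m_j).
\]
A condition $\bm p\in\PP_k$ specifies finitely many values of~$Y_k$, and its promises play no part in this. For a functional~$\Gamma$, we write $\Gamma^{\bm p}(x)=w$ if this computation converges using only those values.

\begin{definition} \label{def:step}
	To take step~$k$, we choose a number $i_k\le k$ and a pattern $g_k\leT Y_k$. Fix a functional~$\Gamma_k$ with $\Gamma_k(Y_k)=g_k$, and a condition $\bm p_k\in K_k$ which forces that $\Gamma_k(Y_k)$ is a pattern.

	The conditions of $\PP_{k+1}$ are the tuples $(\bm p,b_k,\gamma_k,\mu_k)$, with $\bm p\le\bm p_k$ in~$\PP_k$, that satisfy the following. Write $b_{i_k}=(s,a,u)$. For each $n\in\dom\mu_k$ there is a string~$v$, called a \emph{witness}, such that:
	\begin{enumerate}
		\item[(i)] $v\preceq u(n)$ and $n+|v|\le\mu_k(n)$;
		\item[(ii)] for some~$x$, $\Gamma_k^{\bm p}(x)$ converges, and when~$v$ is written from position~$n$, it contains that string starting at position~$x$; and
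		\item[(iii)] $a(n,t)\succeq v$ whenever $t>n$ and $\mu_k(n)\le t\le s$.
	\end{enumerate}
\end{definition}

Witnesses persist when we extend $\bm p$, $b_k$ and~$\gamma_k$. For~(iii), a new entry $a(n,t)$ with $t\ge\mu_k(n)$ is comparable with $u(n)$ and has length at least~$|v|$, so it extends~$v$.

It follows that forgetting~$\mu_k$ is a projection from $\PP_{k+1}$ onto $(\PP_k\upto\bm p_k)\times\guess\times\cohen$, where $\PP_k\upto\bm p_k$ is the part of~$\PP_k$ below~$\bm p_k$. By the standard facts on projections (see \cite[Section~5]{Cummings}), there is an $M$-generic filter $K_{k+1}\subseteq\PP_{k+1}$ whose first coordinates generate~$K_k$. We complete step~$k$ by choosing one. The function~$G_k$ is then Cohen generic over $M[K_k]$.

By genericity, $a_k$ and~$G_k$ are total. We must check that~$m_k$ is total as well.

\begin{lemma} \label{lem:total}
	For all~$k$ and~$n$, the conditions with $n\in\dom\mu_j$ for all $j<k$ are dense in~$\PP_k$.
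\end{lemma}

\begin{proof}
	We use induction on~$k$. Let $(\bm p,b_k,\gamma_k,\mu_k)\in\PP_{k+1}$. By extending~$\bm p$, we may assume that $n\in\dom\mu_j$ for all $j<k$. Suppose that $n\notin\dom\mu_k$.

	Let $i=i_k$, let~$u$ be the promise that~$b_i$ makes for column~$n$, and let $x=n+|u|$. Since $\bm p\le\bm p_k$, there are $\bm q\le\bm p$ and~$w$ with $\Gamma_k^{\bm q}(x)=w$. In passing to~$\bm q$ the promise~$u$ may have grown. We discard this growth: let $(\bm q',b_k')$ be the result of replacing, in $(\bm q,b_k)$, the promise of the $i$th guess for column~$n$ by $\concat{u}{w}$.

	We claim that $(\bm q',b_k')$ is a condition in $\PP_k\times\guess$ extending $(\bm p,b_k)$. The new promise extends~$u$, and the table entries added since~$\bm p$ are only required to be comparable with the old promises. So we have an extension in each coordinate. In particular, for each $j<k$ the first~$j$ coordinates remain below~$\bm p_j$.

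	No computation is affected by the replacement. So the only clauses of \cref{def:step} that could fail are those for column~$n$, at steps $j<k$ with $i_j=i$. But $\mu_j(n)$ was already defined in~$\bm p$, with some witness $v\preceq u$. That string is a witness in~$\bm q$, and remains one in~$\bm q'$. This proves the claim.

	Finally, define $\mu_k(n)$ to be larger than $n+|\concat{u}{w}|$, and larger than every~$t$ for which the $i$th table now has entries. The string $\concat{u}{w}$ is a witness, with~(iii) holding vacuously.
\end{proof}

Clauses (ii) and (iii) now show that $m_k$ is a modulus for $a_{i_k}$ and~$g_k$.

\subsection{The two outcomes}

The \emph{ideal of} an infinite iteration consists of the reals computable from some~$Y_k$. \Cref{lem:guess} gives:

\begin{proposition} \label{prop:collapse}
	Let~$\I$ be the ideal of an infinite iteration. Suppose that for some~$i$, every pattern in~$\I$ is~$g_k$ for some~$k$ with $i_k=i$. Then~$\I$ is not separating.
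\end{proposition}

We obtain the opposite outcome by eventually abandoning each guess. Say that~$k$ is a \emph{cut} of an infinite iteration if $i_j\ge k$ for all $j\ge k$.

\begin{proposition} \label{prop:cuts}
	The ideal of an iteration with infinitely many cuts is separating.
\end{proposition}

\begin{proof}
	Let~$C$ be a rich set of frames in the ideal, and choose a cut~$k$ with $C\leT Y_k$. By \cref{thm:guard}, it suffices to show that the bound $h_{G_k}$ of~\eqref{eq:h} witnesses that~$C$ is not a guard. Let~$m$ be a bound in the ideal, and choose $l>k$ with $m\leT Y_l$.

	Let~$\QQ$ be the set of tuples $\bm c=(b_j,\gamma_j,\mu_j)_{k\le j<l}$ such that $(\bm p,\bm c)\in\PP_l$ for some $\bm p\in K_k$, ordered coordinatewise. Since witnesses persist, such a~$\bm p$ may be replaced by any extension.

	Because~$k$ is a cut, the clauses of \cref{def:step} at steps $j\ge k$ do not mention the promises in~$\bm p$. They refer to~$\bm p$ in two ways only:
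	\begin{itemize}
		\item through the values of~$Y_k$ that it specifies; and
		\item through the requirement that it extend the $\PP_k$-part of each~$\bm p_j$.
	\end{itemize}
	The second holds for all sufficiently strong $\bm p\in K_k$. Hence~$\QQ$ is c.e.\ in~$Y_k$. Extending~$\gamma_k$ preserves membership in~$\QQ$. So~$\QQ$ is free over~$Y_k$, with Cohen part~$G_k$ and generic real $W=\bigoplus_{k\le j<l}(a_j\oplus G_j\oplus m_j)$.

	The filter~$K_l$ is generic over $M[K_k]$ for the quotient $\{(\bm p,\bm c)\in\PP_l : \bm p\in K_k\}$. If~$D$ is dense in~$\QQ$, then the conditions $(\bm p,\bm c)$ with $\bm c\in D$ are dense in this quotient, as~$K_k$ is a filter. So the tails~$\bm c$ of the conditions in~$K_l$ generate an $M[K_k]$-generic filter for~$\QQ$.

	Since $m\leT Y_k\oplus W$, \cref{lem:free} gives frames in~$C$ with arbitrarily large starts, $m$-long cores, and no $h_{G_k}$-long margins.
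\end{proof}

\subsection{Separation is not a closure property}

\begin{proof}[Proof of \cref{thm:main}(1)]
	Build an infinite iteration with $i_k=0$ for all~$k$. By bookkeeping, arrange that every pattern computable from some~$Y_j$ is~$g_k$ for some~$k$. By \cref{prop:collapse}, its ideal~$\ideal J$ is not separating.

	Let~$\I_k$ be the ideal generated by $Y_k,G_k,G_{k+1},\dots$. Since $Y_{k+1}$ computes~$Y_k$ and~$G_k$, we have $\I_k\subseteq\I_{k+1}$, and $\ideal J=\bigcup_k\I_k$. For $j\ge k$, the function~$G_j$ is Cohen generic over $M[K_j]$, which includes $M[K_k][G_k,\dots,G_{j-1}]$. So each~$\I_k$ is separating, by \cref{cor:cohen_ideal} with $N=M[K_k]$.

	A closure property that holds in every~$\I_k$ also holds in their union. So it cannot characterise the separating ideals.
\end{proof}

Every member of~$\ideal J$ lies in some $M[K_k]$, and~$\ideal J$ contains the Cohen real~$G_k$ over that model, as promised in the introduction. By \cref{thm:random}, $\ideal J$ fails \DNC, and therefore so do all but finitely many~$\I_k$. Over these ideals there is an escaping function which computes no Cohen real on its own, but computes one with probability~$1$.

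\begin{proof}[Proof of \cref{thm:main}(2)]
	Suppose that~$\vphi$ is such a relation. We build an infinite iteration in rounds. At the start of a round we have taken steps $0,\dots,k-1$, and we are given some $X\leT Y_k$. By bookkeeping, every member of the final ideal is given to us in some round.

	Call a finite extension of the current iteration \emph{admissible} if $i_j\ge k$ at all of its steps $j\ge k$. We claim that there are an admissible extension, with last real~$Y_l$, and some $Y\leT Y_l$, such that no admissible extension continuing it has a last real that computes a~$Z$ with $\vphi(X,Y,Z)$.

	Suppose not. Then we can build an infinite iteration by alternating two kinds of admissible extension:
	\begin{itemize}
		\item given~$Y$ computable from the current real, extend so as to compute some~$Z$ with $\vphi(X,Y,Z)$;
		\item given a pattern~$g$ computable from the current real, take one step~$j$ with $i_j=k$ and $g_j=g$.
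	\end{itemize}
	We attend to every~$Y$ and every~$g$ that appears. The resulting ideal contains~$X$ and satisfies $(\forall Y)(\exists Z)\,\vphi(X,Y,Z)$, so by assumption it is separating. This contradicts \cref{prop:collapse}, and proves the claim.

	Fix an extension and a real~$Y$ as in the claim. By taking one more admissible step we may assume that $l>k$. We begin the next round from this extension.

	Let~$\I$ be the ideal of the resulting iteration. All steps taken in later rounds are admissible for the present round. So no $Z\in\I$ satisfies $\vphi(X,Y,Z)$. As this happens for every $X\in\I$, the ideal~$\I$ is not separating, by our assumption on~$\vphi$. However, each round begins at a cut, so~$\I$ is separating by \cref{prop:cuts}. This is a contradiction.

	For the last assertion, closure properties and their negations are conditions of the form $\exists\forall\exists$. Since ideals are closed under joins, conditions of this form are closed under finite conjunctions and disjunctions.
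\end{proof}

\begin{remark} \label{rmk:open}
	By \cref{lem:guess,thm:random,thm:guard}, an ideal in which some guess succeeds is not separating, and an ideal that is not separating fails \DNC\ and has a guard. We do not know whether some guess succeeds in every ideal that is not separating. If so, the separating ideals are characterised by a condition of the form $\forall\exists\forall$, and \cref{thm:main} shows that no simpler quantifier prefix would do.
\end{remark}

\end{document}
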